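# A 2p-Copy Internal Model Principle for Robust Cooperative Output Regulation of Parabolic PDE Networks of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what a linear regulator must contain to achieve cooperative output regulation on every connected digraph, with gains and an uncertainty tolerance that do not depend on the network. The agents are boundary controlled parabolic systems with $p$ outputs. For a fixed network, $p$ copies of the signal model suffice. For all networks at once, the least number is shown to be $2p$ for each oscillatory mode and $2p-1$ for the constant mode, even if the agents measure their full state and exchange arbitrary linear messages. Hence, the usual cooperative internal model has no network-independent robustness margin, except when it tracks a scalar constant. Conversely, every regulator for a compact family of isolated agents extends to all heterogeneous networks of these agents, with only the outputs being exchanged. The error of each agent is then bounded by that of a network of single integrators, with constants independent of the graph. The leaderless problem is solved as well. An example treats unstable agents with arbitrarily large uncertainty.

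## I. Introduction

The *internal model principle* states that a controller which robustly regulates $p$ outputs must contain $p$ copies of the signal model (see [1], and [2] for distributed-parameter systems). Its counterpart for *multi-agent systems (MAS)* is the *cooperative internal model* of [3], [4], where each agent drives $p$ copies with its relative outputs. Deutscher [5] carried this approach over to parabolic agents by means of backstepping. Hyperbolic agents are treated in [6], and gain synthesis for heterogeneous agents is still being developed (see, e.g., [7]).

In [5] the design equations do not grow with the number of agents, and sufficiently small perturbations are tolerated. However, the admissible perturbations depend on the network. For large or expanding networks one needs a single regulator and a single uncertainty set that are valid for all graphs. The scale-free protocols of [8] cover all graphs, but use exact agent models. Network-independent sufficient conditions for robust stability are given in [9]. For chains of integrators, standard consensus laws lose stability in growing networks [10], whereas serial consensus has size-independent transient bounds [11].

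A second line of work gives each agent both a reference generator and a local robust regulator (see [12]–[14], and [15] for output communication). This uses the signal model twice, which appears wasteful compared with [3]–[7]. The known necessity result [16] requires a common internal model in the controlled agents, but it implies no such duplication.

This paper shows that the duplication is unavoidable and determines its exact extent. The results are the following.

1. A regulator that works on all graphs for an open set of agents contains at least $2p$ copies of each nonzero signal frequency and $2p-1$ copies of the frequency zero (Theorem 1). This holds for any controller order, any local state feedback and any additional linear diffusive communication.
2. A compact family of agents can be regulated on all networks if and only if it can be regulated in isolation. Transients can then be bounded uniformly over all graphs, with a decay rate of optimal order (Theorems 2 and 4).
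3. The numbers $2p$ and $2p-1$ are attained under the usual nonblocking condition (Theorem 3).

The two-layer structure used for sufficiency is that of [12]–[15], and the low-gain arguments are in the tradition of [17], [18]. The contributions are the lower bound, its exactness and the uniform transient estimate. To the author's knowledge, they are also new for finite-dimensional agents. The proofs use the modal decomposition of [19], a Puiseux argument familiar from the local theory of stable polynomials [20], and the method of [21] for bounding convolution powers.

Section II formulates the problem. The lower bound is proved in Section III, and the regulators are designed in Section IV. Section V treats the leaderless case, and Section VI applies the results to scalar reaction-diffusion agents.

### A. Elements from Graph Theory

The followers are the nodes $1,\ldots,N$ of a time-invariant digraph, and the leader is the node $0$. The weight $a_{ij}\ge0$, with $a_{ii}=0$, belongs to the edge from $j$ to $i$. Throughout, $\sum_{j=0}^Na_{ij}\le1$ is assumed, which each agent can ensure by scaling its own weights.

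The *leader-follower matrix* $H\in\mathbb R^{N\times N}$ has the entries $H_{ii}=\sum_{j=0}^Na_{ij}$ and $H_{ij}=-a_{ij}$, $i\ne j$. Thus, $P=I-H$ is nonnegative and $P1_N\le1_N$, where $1_N=\operatorname{col}(1,\ldots,1)$. The graph is *connected* if every follower can be reached from the node $0$. In this case $P^n\to0$, and $-H$ is Hurwitz.

The *ring* $H_N$, $N\ge2$, has the weights $a_{10}=a_{1N}=1/2$ and $a_{i,i-1}=1$ for $i\ge2$. Its eigenvalues are

$$1-2^{-1/N}e^{2\pi\mathrm jk/N},\qquad k=1,\ldots,N.\tag{1}$$

They are simple and, as $N\to\infty$, accumulate at every point of the circle $|1-\mu|=1$. A left eigenvector $\ell$ for the eigenvalue $\mu$ has no zero entry, and $\mu\ell^\top1_N=\ell_1/2$. It can therefore be normalized by $\ell^\top1_N=1$.

## II. Problem Formulation

Consider the parabolic agents

$$\begin{aligned}
\dot x_i(z,t)&=\Lambda_i(z)x_i''(z,t)+A_i(z)x_i(z,t)+G_{1,i}(z)d_i(t)\\
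x_i'(0,t)&=Q_{0,i}x_i(0,t)+G_{2,i}d_i(t)\\
x_i'(1,t)&=Q_{1,i}x_i(1,t)+u_i(t)+G_{3,i}d_i(t)\\
y_i(t)&=\mathcal C_i[x_i(t)]+G_{4,i}d_i(t)
\end{aligned}\tag{2}$$

on $z\in(0,1)$ with $x_i(z,t),u_i(t),y_i(t)\in\mathbb R^p$. Here, $\Lambda_i\in C^1$ is symmetric positive definite, $A_i$ is continuous and $G_{1,i}\in L_2$. The operator $\mathcal C_i$ is bounded on $C([0,1];\mathbb R^p)$, which admits distributed, pointwise and boundary outputs. The *parameter* $\theta_i=(\Lambda_i,A_i,Q_{0,i},Q_{1,i},\mathcal C_i)$ carries the corresponding norm. The agents of [5] are obtained for $p=1$.

As in [5], the signal model is diagonalizable with a finite nonempty spectrum $\Omega=-\Omega\subset\mathrm j\mathbb R$, and nothing else is known about the exogenous signals. Hence, the reference input is an arbitrary real signal $r(t)=\sum_{\lambda\in\Omega}r_\lambda e^{\lambda t}$ with $r_\lambda\in\mathbb C^p$. The disturbances $d_i$ have the same form.

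All agents use the same real finite-dimensional *cooperative regulator*

$$\begin{aligned}
\dot v_i&=A_cv_i+B_cm_i+E_c\zeta_i,&\qquad m_i&=\operatorname{col}(y_i,\mathcal M[x_i]),\\
u_i&=C_cv_i+D_cm_i+F_c\zeta_i,&\qquad \zeta_i&=\textstyle\sum_{j=0}^Na_{ij}(\chi_j-\chi_i),\\
\chi_i&=K_cv_i+L_cm_i,&\qquad \chi_0&=\textstyle\sum_{\lambda\in\Omega}\Xi_\lambda r_\lambda e^{\lambda t}.
\end{aligned}\tag{3}$$

The designer chooses all dimensions and matrices, with $\Xi_{\bar\lambda}=\overline{\Xi_\lambda}$. The designer also chooses the finite-rank operator $\mathcal M$, bounded on $C([0,1];\mathbb R^p)$, so that local state feedback is allowed. The signal $\chi_i$ is the message sent by agent $i$. This class contains the regulator of [5] as well as distributed observers.

The *number of copies* $\nu(\lambda)$ is the algebraic multiplicity of $\lambda$ as an eigenvalue of $A_c$.

A network is *regulated* if the closed loop is exponentially stable and

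$$\lim_{t\to\infty}e_i(t)=0,\qquad e_i=y_i-r,\quad i=1,\ldots,N,$$

for all initial conditions, exogenous signals and disturbance input locations. The regulator is *scale-free on* a parameter set $\mathcal P$ if it regulates every connected network, of any size, with $\theta_1,\ldots,\theta_N\in\mathcal P$.

Some standard facts about well-posedness are needed. The state space $X$ of each closed loop is a product of copies of $H^1(0,1)$ and $\mathbb C$. Its dual with respect to the $L_2$-pairing is $X'$. Integration by parts gives a system operator $\mathcal A\in\mathcal L(X,X')$ that depends continuously on the parameters, and all inputs act in $X'$.

Since $\|x\|_\infty^2\le\delta\|x'\|_{L_2}^2+C_\delta\|x\|_{L_2}^2$ for all $\delta>0$, Gårding's inequality holds locally uniformly in the parameters. Consequently (see [22, Ch. 3]), $\mathcal A$ generates an analytic semigroup on $X$ and has a compact resolvent. The real parts of its eigenvalues are locally uniformly bounded above. It is exponentially stable if and only if no eigenvalue satisfies $\operatorname{Re}s\ge0$. In that case there are $\beta,C>0$ with

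$$\|(s-\mathcal A)^{-1}\|_{X'\to X}\le C,\qquad\|(s-\mathcal A)^{-1}\|_{X\to X}\le\frac C{1+|s|},\qquad\operatorname{Re}s\ge-\beta.\tag{4}$$

By a Neumann series, (4) persists under small parameter changes. It is therefore uniform on compact sets of stable parameters.

## III. The 2p-Copy Internal Model Principle

Throughout this section, (3) is scale-free on a nonempty open set $\mathcal P$, and $\lambda\in\Omega$ is fixed.

The idea is the following. A small eigenvalue $\mu$ of $H$ produces closed-loop eigenvalues close to $\lambda-\rho\mu$. Since the points (1) approach the origin tangentially to the imaginary axis, each slope $\rho$ must be exactly real. For $\lambda\neq0$, the product of the slopes depends holomorphically on a complex frequency response of the agent, so it cannot depend on this response at all. Removing that dependence costs a second internal model.

### A. Slow Eigenvalues of the Networked Controlled MAS

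Let $\Phi(z,s)\in\mathbb C^{p\times p}$ solve $\Lambda\Phi''+A\Phi=s\Phi$ with $\Phi(0,s)=I$ and $\Phi'(0,s)=Q_0$. It is entire in $s$. The undisturbed solutions of (2) proportional to $e^{st}$ have the amplitudes $x=\Phi(\cdot,s)\xi$, $u=U_\theta(s)\xi$ and $y=Y_\theta(s)\xi$, where $\xi\in\mathbb C^p$ and

$$U_\theta(s)=\Phi'(1,s)-Q_1\Phi(1,s),\qquad Y_\theta(s)=\mathcal C[\Phi(\cdot,s)].$$

The zeros of $\det\Phi(1,\cdot)$ are the eigenvalues for a Dirichlet condition at $z=1$. They are isolated, and adding a small multiple of $I$ to $A$ shifts them. Hence, some parameter in $\mathcal P$ satisfies $\det\Phi(1,\lambda)\ne0$.

For the rest of the section, freeze its components $\Lambda,A,Q_0$, and let only $Q_1$ and $\mathcal C$ vary over small open balls. Then $(U_\theta(\lambda),Y_\theta(\lambda))$ ranges over a product set $\mathcal U\times\mathcal Y$ with the following properties.

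- If $\lambda=0$, then $\mathcal Y$ is open in $\mathbb R^{p\times p}$, because the columns of $\Phi(\cdot,0)$ are linearly independent.
- If $\lambda\ne0$, then $\mathcal Y$ is open in $\mathbb C^{p\times p}$. Indeed, the columns of $\Phi(\cdot,\lambda)$ and $\Phi(\cdot,\bar\lambda)$ belong to different eigenvalues of the differential expression. Thus, the $2p$ columns of $\operatorname{Re}\Phi(\cdot,\lambda)$ and $\operatorname{Im}\Phi(\cdot,\lambda)$ are linearly independent, and a real integral operator can assign arbitrary values to them.
- A polynomial that vanishes on $\mathcal U$, on $\mathcal Y$ or on $\mathcal U\times\mathcal Y$ is zero. For $\mathcal U$, this follows from the invertibility of $\Phi(1,\lambda)$.

Now consider one agent with $\zeta=\mu(\chi_0-\chi)$, $\mu\in\mathbb C$. Its amplitudes satisfy

$$M\operatorname{col}(v,\xi)=\mu E\chi_0,\qquad M=\begin{bmatrix}M_v&M_0+JU+M_1Y\end{bmatrix},\tag{5}$$

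with $U=U_\theta(s)$, $Y=Y_\theta(s)$, $E=\operatorname{col}(E_c,F_c)$, $J=\operatorname{col}(0,I_p)$ and

$$\begin{aligned}
M_v&=\operatorname{col}(sI-A_c,-C_c)+\mu EK_c,\\
M_0+M_1Y&=\big(\mu EL_c-\operatorname{col}(B_c,D_c)\big)\operatorname{col}\big(Y,\mathcal M[\Phi(\cdot,s)]\big).
\end{aligned}$$

The matrices $M_v,M_0,M_1$ are entire in $s$, affine in $\mu$ and independent of $Q_1$ and $\mathcal C$. Regarding $U$ and $Y$ as indeterminates, define

$$\psi(s,\mu;U,Y)=\det M,\qquad f_\theta(s,\mu)=\psi(s,\mu;U_\theta(s),Y_\theta(s)).$$

If $\mu$ is an eigenvalue of $H$, then each zero of $f_\theta(\cdot,\mu)$ is an eigenvalue of the homogeneous network with the parameter $\theta$.

**Lemma 1 (Slow eigenvalues).**

(a) *Every $Y\in\mathcal Y$ is invertible, and there is a polynomial $g\ne0$ such that, identically,*

$$\psi(\lambda,\mu;U,Y)=\mu^pg(\mu)\det Y.\tag{6}$$

(b) *For each $\theta$, the lowest nonzero homogeneous part of the Taylor series of $f_\theta(\lambda+\sigma,\mu)$ is a constant multiple of a product $\prod_k(\sigma+\rho_k\mu)$ with real $\rho_k>0$.*

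*Proof.* (a) Apply the reference $r_\lambda e^{\lambda t}$ to a homogeneous ring, which is legitimate by linearity. In the steady state, all outputs have the amplitude $r_\lambda$. Sum the equations of the agents with the weights of a normalized left eigenvector for an eigenvalue $\mu$ in (1). This gives a solution of (5) at $s=\lambda$ with $\chi_0=\Xi_\lambda r_\lambda$ and $Y\xi=r_\lambda$.

Since $r_\lambda$ is arbitrary, $Y$ is invertible and

$$M\begin{bmatrix}I&*\\0&Y^{-1}\end{bmatrix}=\begin{bmatrix}M_v&\mu E\Xi_\lambda\end{bmatrix}.$$

Taking determinants yields (6) with $g(\mu)=\det[M_v(\lambda,\mu)\;\;E\Xi_\lambda]$. This holds for infinitely many $\mu$ and on $\mathcal U\times\mathcal Y$, hence identically. Stability of the rings gives $g\ne0$.

(b) By Gårding's inequality, there is an $s_0>0$ with $f_\theta(s_0,\mu)\ne0$ for all $|\mu|\le2$. For the values (1), $f_\theta(\cdot,\mu)$ has no zero in $\operatorname{Re}s>0$. By Hurwitz's theorem, the same holds for every $\mu$ with $|1-\mu|=1$. The number of zeros of $f_\theta(s,\cdot)$ inside this circle is thus constant on $\operatorname{Re}s>0$, and it is zero at $s_0$. Hence,

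$$f_\theta(s,\mu)\ne0\qquad\text{for }\operatorname{Re}s>0,\ |1-\mu|\le1.\tag{7}$$

Neither $f_\theta(\cdot,0)$ nor $f_\theta(\lambda,\cdot)$ vanishes identically. By the theorems of Weierstrass and Puiseux, $f_\theta(\lambda+\sigma,\mu)$ is locally a nonvanishing factor times $\prod_k(\sigma-\sigma_k(\mu))$. Each root has the form $c\mu^\alpha(1+o(1))$ with $c\ne0$ and rational $\alpha>0$. Every determination of $\mu^\alpha$ occurs among the roots.

Letting $\mu\to0$ along rays in $\operatorname{Re}\mu>0$, (7) gives $\operatorname{Re}(c\mu^\alpha)\le0$ on this half-plane for all determinations. If $\alpha$ is not an integer, the determinations sum to zero. Then $\operatorname{Re}(c\mu^\alpha)$ vanishes on an open set, which is impossible. For integer $\alpha$, the inequality forces $\alpha=1$ and $c<0$. ∎

Let $h(\sigma,\mu;U,Y)$ be the lowest homogeneous part in $(\sigma,\mu)$ of $\psi(\lambda+\sigma,\mu;U,Y)$ that is not identically zero, and let $n$ be its degree. Whenever $h(\cdot,\cdot;U_\theta(\lambda),Y_\theta(\lambda))\ne0$, this polynomial is the lowest part of $f_\theta$. This happens for at least one $\theta$, and there $h(0,1;U,Y)\ne0$ by Lemma 1(b).

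On the other hand, (6) gives $h(0,1;U,Y)=g_*\det Y$, where $g_*$ is the coefficient of $\mu^n$ in $\mu^pg(\mu)$. Therefore $g_*\ne0$ and

$$n\ge p.\tag{8}$$

In particular, $h(\cdot,\cdot;U,Y)\neq0$ at every point of $\mathcal U\times\mathcal Y$. At each such point, Lemma 1(b) yields

$$h(\sigma,\mu;U,Y)=g_*\det Y\prod_{k=1}^n(\mu+\sigma/\rho_k),\qquad\rho_k=\rho_k(U,Y)>0.\tag{9}$$

### B. Counting the Copies

Introduce

$$\varphi_U(Z)=g_*^{-1}h(1,0;U,Z^{-1})\det Z.\tag{10}$$

By (9), $\varphi_U(Y^{-1})=\prod_k\rho_k^{-1}$ is real and positive on $\mathcal U\times\mathcal Y$. The next lemma shows that a weak dependence of this quantity on $Z$ requires many copies.

**Lemma 2 (Number of copies).** *The function $\varphi_U$ is a polynomial in $Z$. If its degree is at most $d$ for all $U\in\mathcal U$, then $\nu(\lambda)\ge2p-d$.*

*Proof.* Set $\mu=0$ and work over the ring of holomorphic germs at $\lambda$, which is a principal ideal domain. Unimodular row operations annihilate the last $p$ rows of $M_v$. Hence, $\psi(s,0;U,Y)$ is a scalar germ times $\det(R(s)\operatorname{col}(I,U,Y))$ for a $p\times3p$ matrix $R(s)$. This matrix has full normal rank, because $\psi(\cdot,0;\cdot,\cdot)\not\equiv0$. Splitting off a square left factor by means of the Smith form gives

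$$\psi(s,0;U,Y)=a(s)\det\big(R_0(s)+R_1(s)U+R_2(s)Y\big),\tag{11}$$

where $[R_0\;R_1\;R_2](\lambda)$ has rank $p$.

At $s=\lambda$, the determinant in (11) is a nonzero polynomial in $(U,Y)$. The reason is that the matrices $\operatorname{col}(I,U,Y)T$ with invertible $T$ are dense in $\mathbb C^{3p\times p}$. Since $h(1,0;\cdot,\cdot)\not\equiv0$, the germ $a$ has a zero of order exactly $n$, and

$$\varphi_U(Z)=\text{const}\cdot\det\big((R_0(\lambda)+R_1(\lambda)U)Z+R_2(\lambda)\big).$$

A nonzero polynomial $Z\mapsto\det(KZ+L)$ has degree $\operatorname{rank}K$, as an expansion around a point where $KZ+L$ is invertible shows. Thus, $\operatorname{rank}(R_0(\lambda)+R_1(\lambda)U)\le d$ on $\mathcal U$. As minors are polynomials, this holds for all $U$. Taking $U=tI$ with $t\to\infty$ gives $\operatorname{rank}R_1(\lambda)\le d$.

Finally, put $U=tI$ and $Y=0$ in (11) and compare the coefficients of $t^p$. The result is

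$$\det(sI-A_c)=\det[M_v(s,0)\;\;J]=a(s)\det R_1(s).$$

The right-hand side vanishes at $\lambda$ to order at least $n+p-d$, and (8) completes the proof. ∎

### C. Constant Signals

For $\lambda=0$ the set $\mathcal Y$ is real, so positivity of $\varphi_U$ does not restrict its degree. The restriction now comes from heterogeneous rings.

**Lemma 3 (Heterogeneous rings).** *If $\lambda=0$, then $\deg\varphi_U\le1$ for all $U\in\mathcal U$.*

*Proof.* *Step 1: a limit system.* Fix $\theta$ with $U_\theta(0)=U$ and put $Z_0=Y_\theta(0)^{-1}$. For $s$ near $0$, use $y$ instead of $\xi$ as an unknown in (5). This replaces $M$ by

$$\tilde M(s,\mu;Z)=\begin{bmatrix}M_v&(M_0+JU_\theta(s))Z+M_1\end{bmatrix}$$

with $Z=Y_\theta^{-1}(s)$. Define $\Gamma(s,\mu)=[0\;\;I_p]\,\tilde M(s,\mu;Y_\theta^{-1}(s))^{-1}(M_0+JU_\theta(s))$. Then

$$\frac{\det\tilde M(s,\mu;Y_\theta^{-1}(s)+\Delta)}{\det\tilde M(s,\mu;Y_\theta^{-1}(s))}=\det(I+\Gamma(s,\mu)\Delta).\tag{12}$$

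Let $\Delta$ be real and small. Evaluate (12) at $(\varepsilon\sigma,\varepsilon\mu)$ with $\operatorname{Re}\sigma>0$ and $\operatorname{Re}\mu>0$, and let $\varepsilon\downarrow0$. By (9), the left-hand side converges locally uniformly to $\pi_\Delta(\mu/\sigma)/\pi_0(\mu/\sigma)$. Here, $\pi_\Delta$ is monic of degree $n$, has only negative real roots and satisfies $\pi_\Delta(0)=\varphi_U(Z_0+\Delta)$.

Choosing $\Delta$ with a single nonzero entry shows that $\Gamma(\varepsilon\sigma,\varepsilon\mu)\to\Gamma_*(\mu/\sigma)$. The limit $\Gamma_*$ is a strictly proper real rational matrix with negative real poles, and

$$\det(I+\Gamma_*(q)\Delta)=\pi_\Delta(q)/\pi_0(q).\tag{13}$$

For $q=0$, this gives $\deg\varphi_U=\operatorname{rank}\Gamma_*(0)$.

Assume $\Gamma_*\ne0$ and take a real minimal realization $\Gamma_*(q)=C_*(qI+W)^{-1}B_*$. With $W_\Delta=W+B_*\Delta C_*$, one has for all $\Delta$

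$$\det(I+\Gamma_*(q)\Delta)=\det(qI+W_\Delta)/\det(qI+W).\tag{14}$$

By (13), all eigenvalues of $W_\Delta$ are real and positive for small real $\Delta$.

*Step 2: a consequence of stability.* Let $\Delta_1,\ldots,\Delta_N$ be small and real. Choose agents $\theta_j$ that differ from $\theta$ only in $\mathcal C$ and for which $Z_j(s)=Y_{\theta_j}^{-1}(s)$ satisfies $Z_j(0)=Z_0+\Delta_j$. Connect them by $H=\varepsilon H_N$.

Write $\tilde M=\tilde M^0+\mu\tilde M^1$. The amplitude equations of this network have the blocks $\delta_{ij}\tilde M^0(s;Z_j)+H_{ij}\tilde M^1(s;Z_j)$. As in (12), their determinant divided by that of the homogeneous ring equals

$$\det\Big(I+\Gamma(s,\varepsilon H_N)\operatorname{diag}\big(Z_j(s)-Y_\theta^{-1}(s)\big)\Big),$$

where $\Gamma(s,\varepsilon H_N)$ is defined by diagonalizing $H_N$. By stability, this function has no small zero with $\operatorname{Re}s>0$. For $s=\varepsilon\sigma$ and $\varepsilon\downarrow0$, it converges to

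$$\frac{\det(H_N\otimes I+\sigma\operatorname{diag}(W_{\Delta_j}))}{\det(H_N\otimes I+\sigma I_N\otimes W)}.$$

The limit tends to $1$ as $\sigma\to0$. By Hurwitz's theorem, it therefore has no zero in $\operatorname{Re}\sigma>0$.

In view of the cyclic form of $H_N$, this means that $2$ is not an eigenvalue of

$$T(\sigma)=(I+\sigma W_{\Delta_N})^{-1}\cdots(I+\sigma W_{\Delta_1})^{-1}.$$

Repeating the pattern of agents $k$ times shows that no $k$-th root of $2$ is an eigenvalue. These roots accumulate at every point of the unit circle, and $T(\sigma)\to0$ as $\sigma\to\infty$. By Hurwitz's theorem, $T(\sigma)$ has no eigenvalue on the unit circle for $\operatorname{Re}\sigma>0$. By continuity, its spectral radius is at most one for $\operatorname{Re}\sigma\ge0$.

Now take $\sigma=\mathrm j/k$, repeat each $\Delta_l$ consecutively $\lfloor k\tau_l\rfloor$ times, and let $k\to\infty$. It follows that every finite product of matrices $e^{-\mathrm j\tau W_\Delta}$, with $\tau\ge0$ and small real $\Delta$, has spectral radius at most one. The same holds for all elements of the closed semigroup $\mathcal S$ generated by these matrices.

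*Step 3: the rank bound.* By the Lie product formula, the real matrices $K$ with $e^{\mathrm j\tau K}\in\mathcal S$ for all $\tau\in\mathbb R$ form a vector space $\mathcal V$. Every $K\in\mathcal V$ has a real spectrum, because both $e^{\mathrm jK}$ and $e^{-\mathrm jK}$ have spectral radius at most one.

For a controllable and observable triple $(W,B_*,C_*)$, the matrix $W+B_*\Delta C_*$ has simple eigenvalues for almost all real $\Delta$ [23]. Hence, $W_\Delta$ is diagonalizable with a real spectrum on a nonempty open set of small $\Delta$. For such $\Delta$, there are $\tau_k\to\infty$ with $e^{-\mathrm j\tau_kW_\Delta}\to I$, so that $W_\Delta\in\mathcal V$. Since $\mathcal V$ is a vector space, $W_\Delta\in\mathcal V$ holds for *all* real $\Delta$.

By (14), $\det(I+\Delta\Gamma_*(q))\ne0$ for all real $\Delta$ and all nonreal $q$. Suppose that $\operatorname{rank}\Gamma_*(q)\ge2$ for such a $q$. A complex subspace of dimension at least two contains a vector with linearly independent real and imaginary parts. Let $\Gamma_*(q)\xi$ be such a vector. Some real $\Delta$ maps it to $-\xi$, which is a contradiction. Thus, $\operatorname{rank}\Gamma_*(q)\le1$, and by continuity this also holds at $q=0$. ∎

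### D. The Lower Bound

The preceding lemmas lead to the main result.

**Theorem 1 (2p-copy internal model principle).** *Let the regulator (3) be scale-free on a nonempty open set, however small. Then*

$$\nu(\lambda)\ge2p\quad\text{for }\lambda\in\Omega\setminus\{0\},\qquad\nu(0)\ge2p-1\quad\text{if }0\in\Omega.\tag{15}$$

*Moreover, unless $p=1$ and $\Omega=\{0\}$, the columns of $\operatorname{col}(B_c,D_c)$ that multiply $y_i$ do not all vanish. Hence, apart from this case, no regulator that uses the true outputs only through differences is scale-free on an open set, whatever its order.*

*Proof.* For $\lambda\ne0$, the polynomial $\varphi_U$ is real on the open subset $\{Y^{-1}:Y\in\mathcal Y\}$ of $\mathbb C^{p\times p}$. It is therefore constant, and Lemma 2 applies with $d=0$. For $\lambda=0$, Lemma 3 gives $d=1$.

If the stated columns vanish, then $\psi(s,0;U,Y)$ does not depend on $Y$. By (10), $\varphi_U$ is then a nonzero multiple of $\det Z$, which has degree $p$. This is possible only for $\lambda=0$ and $p=1$. ∎

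**Remark 1.** For $\lambda\ne0$, the proof uses only undisturbed rings of *identical* agents, one of which is connected to the leader. The obstruction is therefore not caused by heterogeneity. ◁

**Remark 2.** The proof also applies to controllable ODE agents $\dot x=Ax+Bu$, $y=Cx$, with uncertain $A$ and $C$. Take a right coprime polynomial factorization $(sI-A)^{-1}B=\Phi(s)U(s)^{-1}$, and use the perturbations $A+B\Delta_1$ and $C+\Delta_2$. The required properties of $\mathcal U\times\mathcal Y$ hold if $[\Phi(\lambda)\;\;\Phi(\bar\lambda)]$ has rank $2p$ for $\lambda\ne0$, and if $\Phi(0)$ has rank $p$ for $\lambda=0$. ◁

## IV. Scale-Free Cooperative Regulator Design

### A. Decoupling of the Reference Generator

Call (3) a *local regulator* for $\mathcal P$ if it regulates the single agent ($N=1$, $a_{10}=1$) for every $\theta\in\mathcal P$. Assume that $\mathcal P$ is compact and that a local regulator is given. With $x_c=\operatorname{col}(x,v)$, write its closed loop as

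$$\dot x_c=\mathcal Ax_c+\mathcal B\chi_0+\mathcal Gd,\qquad y=\mathcal Cx_c+G_4d.$$

Define $\Pi_\lambda=(\lambda-\mathcal A)^{-1}\mathcal B\Xi_\lambda$ and $\Pi=\sum_\lambda\Pi_\lambda$. By (4), these maps into $X$ are bounded uniformly on $\mathcal P$. Regulation means that $\mathcal C\Pi_\lambda=I$, and that the steady-state response $x_d(t)$ to the disturbance produces the output $y=0$.

In the network, agent $i$ runs the local regulator with the leader's message replaced by $\sum_\lambda\Xi_\lambda\eta_{i,\lambda}$. The signals $\eta_{i,\lambda}$ come from the *reference generator*

$$\dot\eta_{i,\lambda}=\lambda\eta_{i,\lambda}+\epsilon\zeta_i,\quad\lambda\in\Omega,\qquad\zeta_i=\sum_{j=0}^Na_{ij}(y_j-y_i),\quad y_0=r.\tag{16}$$

With $\eta_{i,\bar\lambda}=\overline{\eta_{i,\lambda}}$, this adds $p|\Omega|$ real states. The result is a regulator of the form (3) that transmits only $y_i$.

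The *decoupling transformation*

$$\tilde x_i=x_{c,i}-x_{d,i}-\sum_\lambda\Pi_{i,\lambda}\eta_{i,\lambda},\qquad\tilde\eta_{i,\lambda}=\eta_{i,\lambda}-r_\lambda e^{\lambda t}\tag{17}$$

is needed only for the analysis. It gives

$$\dot{\tilde x}_i=\mathcal A_i\tilde x_i-\epsilon\Pi_i\zeta_i,\qquad\dot{\tilde\eta}_{i,\lambda}=\lambda\tilde\eta_{i,\lambda}+\epsilon\zeta_i,\qquad e_i=\mathcal C_i\tilde x_i+\sum_\lambda\tilde\eta_{i,\lambda}.\tag{18}$$

Collect $\tilde x_i$ and the $\tilde\eta_{i,\lambda}$ in $w_i$. Its norm is equivalent, uniformly on $\mathcal P$, to the distance of agent $i$ and its regulator from their steady state. Then (18) reads

$$\dot w_i=\mathbf A_iw_i+\epsilon\mathbf B_i\zeta_i,\qquad e_i=\mathbf C_iw_i,\qquad\zeta_i=\sum_{j=1}^NP_{ij}e_j-e_i,\tag{19}$$

with uniformly bounded $\mathbf B_i$ and $\mathbf C_i$. Omitting the index, put

$$\mathbf R(s)=(s-\mathbf A+\epsilon\mathbf B\mathbf C)^{-1},\qquad\Theta(s)=\epsilon\mathbf C\mathbf R(s)\mathbf B.$$

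Thus, $\Theta$ is the transfer matrix from $\sum_jP_{ij}e_j$ to $e_i$. In Sections IV and V, the constants $c,C>0$ may depend on $\mathcal P$, the local regulator and $\epsilon$, but never on the network.

**Lemma 4 (Transfer behaviour of one agent).** *Let $\epsilon>0$ be sufficiently small. Write $s=\epsilon a+\mathrm j\omega$ and $b(\omega)=\min\{1,\operatorname{dist}(\mathrm j\omega,\Omega)/\epsilon\}$. Then, uniformly on $\mathcal P$,*

$$\|\mathbf R(s)\|\le C/(1+|s|)\qquad\text{for }a\ge-1/2,\tag{20}$$

$$\|\Theta(s)\|\le e^{-a+2a^2-cb^2},\qquad\|I-\Theta(s)\|\le4(|a|+b)\qquad\text{for }|a|\le1/2.\tag{21}$$

*Proof.* Let $\lambda\in\Omega$ be nearest to $s$, and put $\sigma=(s-\lambda)/\epsilon$. By (18),

$$\epsilon\mathbf C(s-\mathbf A)^{-1}\mathbf B=\sigma^{-1}I+\epsilon F,\qquad F=\sum_{\lambda'\ne\lambda}\frac I{s-\lambda'}-\mathcal C(s-\mathcal A)^{-1}\Pi.$$

By (4), $F$ is bounded on $\operatorname{Re}s\ge-\beta$, independently of $\theta$ and $\epsilon$. Choose $\epsilon\le2\beta$ with $\epsilon\|F\|\le1/12$.

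For $a\ge-1/2$, the number $\tau=\sigma/(1+\sigma)$ satisfies $|\tau|\le\min\{1,2|\sigma|\}$. Hence,

$$\Sigma:=(I+\sigma^{-1}I+\epsilon F)^{-1}=\tau(I+\tau\epsilon F)^{-1}=\tau I-\tau^2F_1,\qquad\|F_1\|\le1/6.$$

With $\mathbf R_0=(s-\mathbf A)^{-1}$, one has $\mathbf R=\mathbf R_0-\epsilon\mathbf R_0\mathbf B\Sigma\mathbf C\mathbf R_0$ and $\Theta=I-\Sigma$. This proves the second bound in (21), and it proves (20) for $|\sigma|\ge1$.

For $0<|\sigma|<1$, use $\Sigma=\sigma I+O(\sigma^2)$ and $\mathbf R_0=(\epsilon\sigma)^{-1}\mathbf P+O(1)$, where $\mathbf P$ projects onto the component $\tilde\eta_\lambda$. Since $\mathbf P\mathbf B\mathbf C\mathbf P=\mathbf P$, the singular terms in $\mathbf R$ cancel. Thus, $\mathbf R$ is uniformly bounded there, $\lambda$ lies in the resolvent set, and (20) follows.

Finally, let $|a|\le1/2$ and $q=(1+a)/|1+\sigma|\in(0,1]$. Then

$$|\tau|^2=\frac{a^2q^2}{(1+a)^2}+1-q^2\le4a^2q+2(1-q).$$

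From $\Theta=(1+\sigma)^{-1}I+\tau^2F_1$, one obtains

$$(1+a)\|\Theta\|\le q+\tfrac14|\tau|^2\le(1+a^2)\frac{1+q}2.$$

The first bound in (21) now follows from $(1+a)^{-1}\le e^{-a+a^2}$ and $q\le(1+4b^2/9)^{-1/2}$. ∎

### B. Uniform Stability of the Networked Controlled MAS

For single integrators $\dot e=-\gamma He$, the largest possible value of $|e_i(t)|$ under $\max_j|e_j(0)|\le1$ is $[e^{-\gamma tH}1_N]_i$. The next theorem shows that the heterogeneous PDE network obeys the same bound up to a fixed factor.

**Theorem 2 (Scale-free regulation with uniform transients).** *Let $\mathcal P$ be compact. A scale-free regulator on $\mathcal P$ exists if and only if a local regulator for $\mathcal P$ exists. In this case, the extension (16) is scale-free on $\mathcal P$ for each sufficiently small $\epsilon>0$, and*

$$\|w_i(t)\|+|e_i(t)|\le C\,\big[e^{-\epsilon tH/8}1_N\big]_i\,\max_j\|w_j(0)\|,\qquad t\ge0.\tag{22}$$

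*This holds for every $N$, every digraph (connected or not) and all $\theta_1,\ldots,\theta_N\in\mathcal P$, with the same $\epsilon$ and $C$.*

*Proof.* A scale-free regulator is in particular a local one. For the converse it suffices to prove (22), because $-H$ is Hurwitz for connected graphs. Let $\max_j\|w_j(0)\|=1$ and $T=\epsilon t$.

Regard the terms $\epsilon\mathbf B_iP_{ij}\mathbf C_j$ in (19) as a bounded perturbation of $\operatorname{diag}(\mathbf A_i-\epsilon\mathbf B_i\mathbf C_i)$. The Dyson–Phillips series is then a sum over paths,

$$w_i(t)=\sum_{n\ge0}\ \sum_{j_1,\ldots,j_n}P_{ij_1}\cdots P_{j_{n-1}j_n}\,k_{ij_1\ldots j_n}(t).\tag{23}$$

The term with $n=0$ has the Laplace transform $\mathbf R_iw_i(0)$. It is bounded by $Ce^{-T/2}$ because of the sectorial estimate (20). For $n\ge1$, the transform of $k_{ij_1\ldots j_n}$ is

$$\epsilon\mathbf R_i\mathbf B_i\,\Theta_{j_1}\cdots\Theta_{j_{n-1}}\mathbf C_{j_n}\mathbf R_{j_n}w_{j_n}(0).$$

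It is holomorphic and $O(|s|^{-2})$ on $\operatorname{Re}s\ge-\epsilon/2$, so it can be inverted along any line $\operatorname{Re}s=\epsilon a$ with $|a|\le1/2$. Since $\Omega$ is finite,

$$\int_{\mathbb R}e^{-c(n-1)b(\omega)^2}(1+|\omega|)^{-2}\,\mathrm d\omega\le Cn^{-1/2}.$$

Hence, Lemma 4 gives for every path

$$\|k_{ij_1\ldots j_n}(t)\|\le Cn^{-1/2}e^{a(T-n)+2a^2n}.\tag{24}$$

For $n\le T/4$, choose $a=-1/2$. The resulting bounds $Ce^{n-T/2}$ sum to at most $Ce^{-T/4}$.

For $n>T/4$, choose $a=\operatorname{sgn}(n-T)/(2\sqrt n)$. The resulting bounds satisfy

$$\sum_{n>T/4}n^{-1/2}e^{-|T-n|/(2\sqrt n)}\le C.\tag{25}$$

Indeed, terms with $n\le2T$ occur only for $T\ge1/2$, and they are at most $2T^{-1/2}e^{-|T-n|/\sqrt{8T}}$. The remaining terms are at most $e^{-\sqrt n/4}$.

The weights of the paths of length $n$ in (23) sum to $[P^n1_N]_i\le1$, which is nonincreasing in $n$. Therefore,

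$$\|w_i(t)\|\le Ce^{-T/4}+C\,[P^{\lfloor T/4\rfloor}1_N]_i.$$

Finally, $e^{-TH/8}$ is the expectation of $P^K$ for a Poisson variable $K$ with mean $T/8$. Thus, $[e^{-TH/8}1_N]_i\ge e^{-T/8}$. By Markov's inequality, it is also at least $\frac12[P^{\lfloor T/4\rfloor}1_N]_i$. This proves (22). ∎

**Remark 3.** Let $\mu_1$ be the smallest real part of an eigenvalue of $H$. By the Perron–Frobenius theorem, it is itself an eigenvalue. The bound (22) gives the asymptotic decay rate $\epsilon\mu_1/8$. By Lemma 1, every regulator that is scale-free on an open set has, for a suitable homogeneous MAS, an eigenvalue $\lambda-\rho\mu_1+o(\mu_1)$ as $\mu_1\to0$. Hence, the dependence of the rate on the graph is optimal up to a constant factor. ◁

### C. Regulators of Least Order

To attain (15) also at $\lambda=0$, generators of reduced rank are needed. The following low-gain argument covers them.

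**Lemma 5 (Generators of reduced rank).** *In (18), replace the generator equations by*

$$\dot{\tilde\eta}_{i,\lambda}=\lambda\tilde\eta_{i,\lambda}+\epsilon V_{i,\lambda}\zeta_i,\qquad\tilde\eta_{i,\lambda}\in\operatorname{ran}V_{i,\lambda},$$

*with Hermitian $V_{i,\lambda}\ge0$. Let the graph be connected and the $\mathcal A_i$ be exponentially stable. If $\epsilon\|\mathcal C_i(s-\mathcal A_i)^{-1}\Pi_i\|\le1/2$ on $\operatorname{Re}s\ge0$, then the network has no eigenvalue with $\operatorname{Re}s\ge0$.*

*Proof.* Consider an eigenvector for such an $s$. If $s\ne\lambda$, then

$$\operatorname{Re}\zeta_i^*\tilde\eta_{i,\lambda}=\epsilon\,\zeta_i^*V_{i,\lambda}\zeta_i\operatorname{Re}(s-\lambda)^{-1}\ge0.$$

If $s=\lambda$, then $V_{i,\lambda}\zeta_i=0$ and thus $\zeta_i^*\tilde\eta_{i,\lambda}=0$. Hence, $\operatorname{Re}\zeta_i^*e_i\ge-|\zeta_i|^2/2$. This gives $|e_i|\le|e_i+\zeta_i|\le\sum_jP_{ij}|e_j|$.

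Since $P^n\to0$, all $e_i$ and $\zeta_i$ vanish. So do $\tilde x_i$ and the $\tilde\eta_{i,\lambda}$ with $\lambda\ne s$. A remaining component vanishes because $e_i=0$. ∎

The *nonblocking condition* $\det Y_\theta(\lambda)\ne0$, $\lambda\in\Omega$, is already necessary for a single agent, since every amplitude $r_\lambda$ must be of the form $Y_\theta(\lambda)\xi$. No further condition is required.

**Theorem 3 (Least order).** *Let $\theta_0$ satisfy the nonblocking condition. Then there is a regulator (3) that is scale-free on a neighbourhood of $\theta_0$, for which $A_c$ has the spectrum $\Omega$ and equality holds in (15). Consequently, the least order of a regulator that is scale-free near $\theta_0$ is $2p|\Omega|$ if $0\notin\Omega$, and $2p|\Omega|-1$ if $0\in\Omega$.*

*Proof.* *State feedback.* Let $\phi$ be an adjoint eigenfunction of the nominal agent that annihilates the input, i.e., $\phi(1)=0$. Then $\Lambda\phi$ solves a linear second-order ODE with $(\Lambda\phi)'(1)=Q_1^\top(\Lambda\phi)(1)=0$, so $\phi=0$. By the Hautus test, the finite-dimensional unstable part is controllable. Pole placement for this part gives a stabilizing integral state feedback $u=\mathcal M[x]+\tilde u$. The transfer matrix from $\tilde u$ to $y$ is $G=Y_{\theta_0}(U_{\theta_0}-\mathcal M[\Phi])^{-1}$, which is invertible on $\Omega$.

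*Local layer.* Put $V=\operatorname{diag}(0,\ldots,0,1)$, $J_0=I-V$ and $J_\lambda=I$ for $\lambda\ne0$. If $0\notin\Omega$, omit all terms involving $V$ or $J_0$. For a command $\bar r$, use

$$u=\mathcal M[x]+\sum_\lambda G(\lambda)^{-1}v_\lambda+G(0)^{-1}V\bar r,\qquad\dot v_\lambda=\lambda v_\lambda+\delta J_\lambda(\bar r-y),\quad v_\lambda\in\operatorname{ran}J_\lambda.$$

Let $\theta=\theta_0$ and $\bar r=0$. Subtracting the steady-state responses to the $v_\lambda$ from $x$, as in (17), gives the system of Lemma 5 with $N=1$, $H=1$, $V_{1,\lambda}=J_\lambda$ and $\delta$ in place of $\epsilon$. Thus, the loop is stable for a small $\delta>0$, and (4) holds uniformly near $\theta_0$.

Its transfer matrix $T_\theta$ from $\bar r$ to $y$ satisfies $J_\lambda(T_\theta(\lambda)-I)=0$. Hence, $T_\theta(\lambda)=I$ for $\lambda\ne0$, and $T_\theta(0)V=\kappa_\theta V$ with a real $\kappa_\theta$. For $\theta_0$ and constant $\bar r$, the steady state is $y=\bar r$, $v_0=J_0\bar r$ and $v_\lambda=0$ for $\lambda\neq0$. Therefore $\kappa_{\theta_0}=1$, and $\kappa_\theta>0$ near $\theta_0$.

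*Network layer.* With $\zeta_i$ from (16), take $\bar r_i=o_i+\sum_\lambda\eta_{i,\lambda}$. For $\lambda\neq0$, the states $\eta_{i,\lambda}$ obey (16). The remaining states $\eta_{i,0}\in\operatorname{ran}V$ and $o_i\in\operatorname{ran}J_0$ obey

$$\dot\eta_{i,0}=\epsilon V\zeta_i,\qquad\dot o_i=\sum_{j=0}^Na_{ij}(o_j-o_i),\qquad o_0=J_0r_0.$$

This is a regulator (3) with $\chi_i=\operatorname{col}(y_i,o_i)$. Its matrix $A_c$ is block triangular, with $\nu(\lambda)=2p$ for $\lambda\ne0$ and $\nu(0)=(p-1)+1+(p-1)$.

The $o$-subsystem is stable and is not influenced by the other states. For $o=0$, the transformation (17) and the scaling $\tilde\eta_{i,0}=\kappa_{\theta_i}\eta_{i,0}$ bring the unforced network into the form of Lemma 5. Here, $V_{i,0}=\kappa_{\theta_i}V$, and $V_{i,\lambda}=I$ otherwise. Hence, one small $\epsilon$ stabilizes all connected networks of agents near $\theta_0$.

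*Regulation.* Consider the steady state. For $\lambda\ne0$, the equation for $\eta_{i,\lambda}$ forces the $\lambda$-component of $\zeta=-(H\otimes I)e$ to vanish, and thus that of $e$. Likewise, the constant component of $Ve_i$ vanishes.

The constant component of $\sum_{\lambda\ne0}\eta_{i,\lambda}$ is zero, because $\sum_{\lambda\ne0}\lambda^{-1}=0$. Hence, the constant component of $J_0\bar r_i$ is $o_i=J_0r_0$. The equation for $v_0$ then shows that the constant component of $J_0e_i$ vanishes as well. ∎

## V. Leaderless Robust Output Synchronization

Now let $a_{i0}=0$ for all $i$, so that $H$ is the Laplacian matrix of the follower graph, and put $r=0$ in (17). The regulator of Theorem 2 is used without any change. Every signal with frequencies in $\Omega$ is then a possible common output.

**Theorem 4 (Leaderless robust output synchronization).** *Let $\mathcal P$ be compact and admit a local regulator. With the regulator of Theorem 2, every leaderless network of agents in $\mathcal P$ satisfies*

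$$\|w_i(t)\|+\sqrt{1+t}\,\Big|\sum_{j=1}^Na_{ij}\big(y_j(t)-y_i(t)\big)\Big|\le C\max_j\|w_j(0)\|,\tag{26}$$

*where $C$ does not depend on the network. If the graph contains a directed spanning tree, then $y_i(t)-y_j(t)\to0$ for all $i,j$.*

*Proof.* The bound on $w_i$ is (22) with $H1_N=0$. It also bounds $\zeta_i$ for $T=\epsilon t\le4$.

Let $T>4$ and $\max_j\|w_j(0)\|=1$. Insert (23) into $\zeta_i=\sum_jP_{ij}e_j-e_i$ and collect the terms belonging to each path $(i,j_1,\ldots,j_n)$. As before, the paths with $n\le T/4$ contribute at most $Ce^{-T/4}$. For the other paths, $n\ge2$, and the Laplace transform of the collected term is

$$(I-\Theta_i)\Theta_{j_1}\cdots\Theta_{j_{n-1}}\mathbf C_{j_n}\mathbf R_{j_n}w_{j_n}(0).$$

Bound $\Theta_{j_1}$ and $\mathbf R_{j_n}$ by (20), and the other factors by (21). For $|a|\le1/(2\sqrt n)$,

$$\int_{\mathbb R}(|a|+b)\,e^{-c(n-2)b^2}(1+|\omega|)^{-2}\,\mathrm d\omega\le C/n.$$

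This improves (24) by the factor $n^{-1/2}\le2T^{-1/2}$, so (25) gives (26). For a graph with a spanning tree, $\ker H$ is spanned by $1_N$. Thus, $(H\otimes I)y\to0$ implies synchronization. ∎

## VI. Example

Consider scalar reaction-diffusion agents, i.e., $p=1$ and $\Lambda=1$.

### A. Robustness Margin of the Single-Copy Regulator

Fix the gains of the backstepping regulator of [5], and let $\lambda\ne0$ be an eigenvalue of its internal model $(S,b_y)$. This eigenvalue is simple, because $S$ is diagonalizable and $(S,b_y)$ is controllable. If only $\mathcal C$ is perturbed, then

$$f_\theta(s,\mu)=\det(sI-S)\big(U_l(s)-\mu U_c(s)\big)-\mu\,k_v^\top\operatorname{adj}(sI-S)b_y\,Y_\theta(s).$$

Here, $k_v$ is the gain of the internal model. The functions $U_l$ and $U_c$ result from the local and the cooperative state feedback and do not depend on $\mathcal C$. Since the local feedback is stabilizing, $U_l(\lambda)\ne0$.

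The implicit function theorem gives an eigenvalue

$$s=\lambda-\kappa Y_\theta(\lambda)\mu+O(|\mu|^2),$$

uniformly for $\mathcal C$ near its nominal value. The constant $\kappa$ is nonzero, since otherwise $\lambda$ would be an eigenvalue of every network. As $\mathcal C\mapsto Y_\theta(\lambda)$ maps onto $\mathbb C$, a suitable perturbation of norm $\delta$ achieves $|\operatorname{Im}(\kappa Y_\theta(\lambda))|\ge c\delta$.

For small $\vartheta>0$, the set (1) contains points $\mu=\pm\mathrm j\vartheta+O(\vartheta^2+1/N)$. One of them gives

$$\operatorname{Re}s\ge c\delta\vartheta-C(\vartheta^2+1/N).$$

The choice $\vartheta=c\delta/(2C)$ shows that, for large $N$, a sensor error of size $O(N^{-1/2})$ leaves the ring unstable. The leaderless ring has the eigenvalues $\pm2\pi\mathrm j/N+O(N^{-2})$, so an error of size $O(N^{-1})$ suffices there. These conclusions hold for every fixed choice of gains in [5].

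### B. Arbitrarily Large Heterogeneity

Let $\mathcal C[x]=c_0x(0)$ with $c_0>0$, so that sensor and actuator are at opposite boundaries. Let $\mathcal P$ be *any* compact set of such agents. The coefficient $A(z)$, the Robin coefficients and $c_0$ may thus vary by arbitrarily large amounts, and the agents may have different numbers of unstable modes. A local regulator is constructed by approximate inversion, in the spirit of [24].

For $\operatorname{Re}s\ge0$, put $k=\sqrt{s+1}$, so that $\operatorname{Re}k\ge1$. Define

$$G_0(s)=\frac1{k\sinh k}=\frac1{\sinh1}\prod_{j\ge0}\Big(1+\frac s{b_j}\Big)^{-1},\qquad b_j=1+j^2\pi^2.$$

Gronwall's inequality, applied to

$$\Phi(z,s)=\cosh kz+Q_0\frac{\sinh kz}k-\int_0^z\frac{\sinh k(z-\bar z)}k\,(1+A(\bar z))\Phi(\bar z,s)\,\mathrm d\bar z,$$

gives $|\Phi(z,s)|\le Ce^{z\operatorname{Re}k}$. Differentiation then yields $U_\theta=k\sinh k+O(e^{\operatorname{Re}k})$. Hence, $G_0U_\theta=1+O(1/|k|)$, uniformly on $\mathcal P$.

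Use the error feedback $u=K(s)(r-y)$, minimally realized, with

$$K(s)=\sum_{\lambda\in\Omega}\frac1{G_0(\lambda)(s-\lambda)}+K_1(s),\qquad K_1(s)=\frac{\gamma\sinh1}{s+1}\prod_{j=0}^{m-1}\frac{1+s/b_j}{1+s/m^2}.$$

The closed-loop eigenvalues $s\notin\Omega$ with $\operatorname{Re}s\ge0$ are the zeros of

$$G_0\Big(\frac{U_\theta}{c_0}+K\Big)=\frac{G_0U_\theta}{c_0}+F+G_0K_1+\sum_\lambda\frac1{s-\lambda}.\tag{27}$$

Here, $F=\sum_\lambda(G_0(s)/G_0(\lambda)-1)/(s-\lambda)$ is bounded and tends to zero at infinity.

The function $G_0U_\theta/c_0+F$ is uniformly bounded, and its real part exceeds some $2\delta>0$ for large $|s|$. For a sufficiently large $\gamma$, therefore,

$$\operatorname{Re}\Big(\frac{G_0U_\theta}{c_0}+F+\frac\gamma{s+1}\Big)\ge2\delta\qquad\text{for }\operatorname{Re}s\ge0,\ \theta\in\mathcal P.$$

Furthermore,

$$G_0K_1=\frac\gamma{s+1}\Big(1+\frac s{m^2}\Big)^{-m}\prod_{j\ge m}\Big(1+\frac s{b_j}\Big)^{-1}.$$

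The last two factors are bounded by one and tend to one locally uniformly as $m\to\infty$. Hence, $|G_0K_1-\gamma/(s+1)|\le\delta$ on the closed right half-plane for large $m$. The last sum in (27) has a nonnegative real part, so the real part of (27) is at least $\delta$.

An eigenvector for $s\in\Omega$ has $y=0$, because $s$ is a pole of $K$. This implies $x=0$ and $u=0$, and by minimality the controller state vanishes. Thus, the loop is stable for every $\theta\in\mathcal P$, and the poles of $K$ ensure regulation.

By Theorems 2 and 4, one finite-dimensional regulator, which measures and transmits only the boundary output $y_i$, regulates or synchronizes all connected networks of these agents with the bounds (22) and (26).

## VII. Concluding Remarks

Robustness on each fixed network and robustness on all networks obey different internal model principles. The former can be achieved with $p$ copies of the signal model, whereas the latter requires $2p$ copies, or $2p-1$ for constants. With a reference generator added to the local regulator, the network places no further restriction on the admissible uncertainty.

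The lower bound concerns identical linear time-invariant regulators with diffusive coupling. It does not exclude designs that are retuned for each graph, or adaptive ones. It also remains to determine the least number of integrators for $p\ge2$ when only outputs may be exchanged.
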